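\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ep}{\varepsilon}

\title{Singularities, Symmetry and the Number of Equations:\\
Sharp Bounds for the Branching of Golubchik--Sokolov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Leach, Cotsakis and Flessas reported, from five examples, that the Painlev\'e
property of the quadratic systems of Golubchik and Sokolov deteriorates as the
number $n$ of equations grows. We prove an exact law of this kind for the whole
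class. Branching is measured by the order of the linear equations needed to
build a solution from single-valued functions. Quadratures and algebraic
operations suffice for $n\le5$, but not for $n=6$. We find the greatest order
for $n\le9$ and for every $n\ge133$. For large $m$, order $m$ first occurs with
exactly $m(m+3)/2$ equations.
\end{abstract}

\section{Introduction}

Golubchik and Sokolov \cite{GS97,GS00} extended the factorisation method of
Adler, Kostant and Symes \cite{Kostant} to the following setting. A
finite-dimensional complex Lie algebra is a direct sum of subspaces,
$\fg=V_+\oplus V_-$, with projections denoted by subscripts $\pm$, and
\begin{equation}\label{cond}
[\fh,V_\pm]\subset V_\pm,\qquad\text{where}\quad
\fh=[V_+,V_+]_-+[V_-,V_-]_+ .
\end{equation}
Every subspace $M\subset\fg$ with $[V_+,M]\subset M$ then carries the system
\begin{equation}\label{top}
\dot u=u*u,\qquad u*w=[u_+,w],\qquad u,w\in M,
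\end{equation}
of $n=\dim M$ quadratic equations. We call it a \emph{Golubchik--Sokolov
system}. The class contains the standard factorisation method ($\fh=0$), the
systems which \cite{GS00} derives from operator Yang--Baxter equations, and the
tops of left-symmetric, $G$- and $SS$-algebras. The introduction of \cite{GS00}
asks which singularities these systems can have.

Leach, Cotsakis and Flessas \cite{LCF} studied five of them, ranging from
\begin{equation}\label{two}
\dot X=X^2+3XY,\qquad \dot Y=3XY+Y^2
\end{equation}
to
\begin{equation}\label{four}
\begin{aligned}
\dot P&=P^2-RP-QS, &\qquad \dot Q&=(\beta-2)RQ+\beta PQ,\\
\dot R&=R^2-RP-QS, & \dot S&=(3-\beta)RS+(1-\beta)PS .
\end{aligned}
\end{equation}
Their main conclusion is that the Painlev\'e property deteriorates as the number
of equations increases. To make this precise one needs more than the presence or
absence of the property. Indeed \eqref{four} has the integral $I=RP+QS$, so that
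\[
P=-\dot f/f,\quad R=-\dot g/g,\quad Q=c_1f^{-\beta}g^{2-\beta},\quad
S=c_2f^{\beta-1}g^{\beta-3},\qquad \ddot f=If,\quad\ddot g=Ig .
\]
All its solutions are therefore meromorphic when $\beta$ is an integer, a case
missed in \cite{LCF}, whereas the general solution of \eqref{two} is branched.

We use the following scale. Let $\cS$ be the field of functions which are
single-valued and meromorphic outside a closed discrete subset of $\C$, the
subset depending on the function. A \emph{tower of order $d$} over a
differential field is an extension made in finitely many steps, each of which
adjoins
\begin{description}
\item[\rm(a)] an algebraic element,
\item[\rm(b)] an integral, or
\item[\rm(c)] the solutions of a homogeneous linear equation of order at most $d$.
\end{description}
The \emph{branching order} $\kappa(u)$ of a solution is $0$ if its components
lie in $\cS$. Otherwise it is the least $d\ge1$ for which they lie in a tower of
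order $d$ over $\cS$. Order $0$ for all solutions is the Painlev\'e property,
understood as the absence of movable branch points. Order $1$ admits roots,
logarithms, complex powers and whatever else quadratures produce. Let $B(n)$ be
the supremum of $\kappa(u)$ over all solutions of all Golubchik--Sokolov systems
of $n$ equations.

\begin{theorem}\label{main}
The function $B$ is nondecreasing and takes the following values.
\[
\begin{array}{c|c|c|c|c|c|c}
n&1&2,\dots,5&6,\dots,9&133,\dots,189&190,\dots,496&n\ge497\\ \hline
B(n)&0&1&2&27&56&
\rule{0pt}{3.2ex}\max\bigl\{248,\ \bigl\lfloor\tfrac12(\sqrt{8n+9}-3)\bigr\rfloor\bigr\}
\end{array}
\]
In particular, for $m\ge249$ the least number of equations with which branching
order $m$ occurs is $m(m+3)/2$. It is attained by
\begin{equation}\label{matrix}
\dot X=-X^2-2vv^{T},\qquad \dot v=-\tfrac12Xv,
\end{equation}
where $X$ is a symmetric $m\times m$ matrix and $v\in\C^m$.
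\end{theorem}

For $m=1$ the system \eqref{matrix} is \eqref{two} in the variables $-2(X+Y)$
and $i(X-Y)$. The upper bounds in Theorem~\ref{main} depend on a second result,
which locates the singularities.

\begin{theorem}\label{tau}
Every Golubchik--Sokolov system has a linear form $\ell$ on $M$, vanishing on
$[\fh,M]$, with the following property. For each solution $u$ holomorphic at
$t=0$ the function $\tau(t)=\exp\int_0^t\ell(u)\,dt$ is an exponential
polynomial, and $u$ continues analytically along every path from $0$ which
avoids the zeros of $\tau$.
\end{theorem}

The closest earlier result is the reduction of \eqref{top} to linear equations
with variable coefficients \cite{GS97}, of which Lemma~\ref{red} below is a
refinement. Atnagulova and Sokolova \cite{AS} applied that reduction to further
systems, and \cite{Sokolov} surveys the subject. Guillot \cite{Guillot} has
classified a large family of quadratic systems in three variables without
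multivalued solutions. We know of no earlier bound on the branching of
\eqref{top} in terms of $n$. The function $\tau$ is modelled on the
tau-functions of the Toda lattice \cite{Kostant}. Solvability by linear
equations of bounded order was studied by Singer \cite{Singer}; see also
\cite{NvdP}. From Khovanskii \cite{Khov} we take the ideas of admitting all
single-valued functions as known and of computing monodromy for small
coefficients.

Section 2 treats the general system and Section 3 derives the upper bounds.
Sections 4 and 5 give the systems which attain them, and Section 6 completes the
proof of Theorem~\ref{main}. We use Picard--Vessiot theory as in \cite{vdPS}.
All differential fields have constants $\C$ and are realised by functions on a
small disc, which is moved or shrunk when necessary. For a simple Lie algebra
$\fs$ we write $\mu(\fs)$ for the least dimension of a nontrivial module. It is
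$m$ for $\mathfrak{sl}_m$, $\mathfrak{sp}_m$ and $\mathfrak{so}_m$ ($m\ge7$ in
the last case), and it is $7,26,27,56,248$ for $G_2,F_4,E_6,E_7,E_8$.

\section{The general system}

It follows from \eqref{cond} that $\fh$ and $\fg_\pm=V_\pm+\fh$ are subalgebras
and that $\fg_+\cap\fg_-=\fh$. The algebra $\fg_+$ is generated by $V_+$, so it
preserves $M$. Hence $\fh$ acts by derivations of $(M,*)$.

By Ado's theorem we may take $\fg$ to consist of matrices. Let $G$, $G_\pm$ and
$H$ be the corresponding connected Lie groups. A hat denotes the Zariski closure
of a group, or the Lie algebra of that closure. We recall from \cite[\S7]{Borel}
that $[\hat{\mathfrak a},\hat{\mathfrak a}]=[\mathfrak a,\mathfrak a]$ for every
matrix Lie algebra $\mathfrak a$, and that algebraic subalgebras generate an
algebraic subalgebra. The group $\hat H$ preserves $V_\pm$ and $M$, and so acts
by automorphisms of $(M,*)$.

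Given a solution with $u(0)=q$, define $a$ by $\dot a=u_+a$, $a(0)=1$, and put
$b=ae^{-tq}$. Then
\begin{equation}\label{fact}
u=aqa^{-1},\qquad a^{-1}b=e^{-tq},\qquad
\dot aa^{-1}=u_+,\qquad \dot bb^{-1}=-u_- ,
\end{equation}
so that $a\in G_+$ and $b\in G_-$.

\subsection{Painlev\'e analysis}

\begin{proof}[Proof of Theorem~\ref{tau}]
The space $\hat\fg_++\hat\fg_-$ contains $\fg\supset[\hat\fg,\hat\fg]$. It is
therefore an algebraic subalgebra, and so equals $\hat\fg$. Choose subspaces
$\mathfrak c_\pm\subset\hat\fg_\pm$ with
$\hat\fg=\fg\oplus\mathfrak c_+\oplus\mathfrak c_-$. Then
$\fg'_\pm=\fg_\pm\oplus\mathfrak c_\pm$ is an ideal of $\hat\fg_\pm$, and
$\fg'_++\fg'_-=\hat\fg$, $\fg'_+\cap\fg'_-=\fh$. Let $G'_\pm$ be the
corresponding connected Lie groups and put
\[
\Omega=\{g\in\hat G:\ \fg'_++\Ad(g)\fg'_-=\hat\fg\}.
\]
This set is Zariski open, contains $1$, and is stable under multiplication by
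$\hat G_+$ on the left and by $\hat G_-$ on the right. It is connected and all
orbits of $G'_+\times G'_-$ in it are open, so it is a single orbit.
Consequently $(a,b)\mapsto a^{-1}b$ is a covering
$H\backslash(G'_+\times G'_-)\to\Omega$.

Let $\pi_+$ be the projection of $\fg$ onto $V_+$. It commutes with $H$, so
\[
\Pi=\Ad(a)^{-1}\,\pi_+\,\Ad(a)\in\operatorname{End}\fg
\]
is a holomorphic function on this covering. By \eqref{fact} the matrix $a(t)$
satisfies the linear equation
\begin{equation}\label{lin}
\dot a=a\cdot\bigl(\Pi(e^{-tq})\,q\bigr).
\end{equation}

A connected linear algebraic group has finite Picard group, and its invertible
regular functions are constant multiples of characters \cite{KKLV}. By the first
fact there is a regular function $f$ on $\hat G$, with $f(1)=1$, whose zero set
is the union of the components of $\hat G\setminus\Omega$ of codimension one.
The complement of $\Omega$ in $\{f\ne0\}$ has codimension at least two. These
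two sets therefore have the same fundamental group, and by Riemann's second
extension theorem $\Pi$ extends to the universal cover of $\{f\ne0\}$. By
\eqref{lin}, $a$ and $u$ continue along every path avoiding the zeros of the
exponential polynomial $\tau(t)=f(e^{-tq})$.

The connected group $\hat G_+\times\hat G_-$ preserves the divisor of $f$. By
the second fact there are characters $\chi_\pm$ of $\hat G_\pm$ with
$f(a^{-1}gb)=\chi_+(a)^{-1}\chi_-(b)f(g)$. Thus \eqref{fact} gives
\[
\dot\tau/\tau=\ell(u),\qquad \ell(u)=-d\chi_+(u_+)-d\chi_-(u_-).
\]
For $y\in\fh$ the element $[y,u]_\pm=[y,u_\pm]$ is a commutator in $\fg_\pm$.
Hence $\ell([y,u])=0$.
\end{proof}

\subsection{Reduction}

\begin{lemma}\label{red}
For every solution $u$ there is a tower $E$ of order $1$ over $\cS$ such that
\[
u=\eta\bar u\eta^{-1},\qquad \dot\eta=\eta\xi,
\]
where $\eta$ takes values in $H$, $\bar u\in M\otimes E$ and $\xi\in\fh\otimes E$.
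\end{lemma}

\begin{proof}
The conditions $a_0\in\hat G_+$, $b_0\in\hat G_-$, $a_0^{-1}b_0=e^{-tq}$ are
algebraic over $\cS$, and \eqref{fact} shows that they are consistent. So they
have a solution over a finite extension $K$ of $\cS$. The function
$c=aa_0^{-1}=bb_0^{-1}$ takes values in $\hat G_+\cap\hat G_-$. After
multiplying $a_0$ and $b_0$ on the left by a constant, we may suppose that it
takes values in the identity component $C$ of this group. The group $C$
normalises $\fg_\pm$ and $\fh$, and its Lie algebra satisfies
\[
[\mathfrak c,\mathfrak c]\subset
[\hat\fg_+,\hat\fg_+]\cap[\hat\fg_-,\hat\fg_-]\subset\fh .
\]

By \eqref{fact}, $\zeta=c^{-1}\dot c$ satisfies
\[
\zeta+\dot a_0a_0^{-1}\in\fg_+,\qquad \zeta+\dot b_0b_0^{-1}\in\fg_- .
\]
These are linear algebraic equations over $K$, and they determine $\zeta$ modulo
$\fh$. Hence $\zeta\equiv\zeta_0\pmod\fh$ for some
$\zeta_0\in\mathfrak c\otimes K$.

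The group $C/[C,C]$ is a product of copies of $\C$ and $\C^*$. In it the
equation $c_1^{-1}\dot c_1=\zeta_0$ can be solved by quadratures. After a
further finite extension the solution lifts to a point $c_1$ of $C$, defined
over a tower $E$ of order $1$. Multiply $c_1$ on the left by a constant so that
$c_1=c$ at one regular point. Then $\eta=cc_1^{-1}$ satisfies
\[
\xi:=\eta^{-1}\dot\eta=c_1(\zeta-c_1^{-1}\dot c_1)c_1^{-1}\in\fh ,
\]
and so takes values in $H$.

Now $a=\eta a_1$ and $b=\eta b_1$, where $a_1=c_1a_0$ and $b_1=c_1b_0$ are
defined over $E$. Since $H$ preserves $V_\pm$, \eqref{fact} gives
$\xi+\dot a_1a_1^{-1}\in V_+$ and $\xi+\dot b_1b_1^{-1}\in V_-$. Thus
$\xi=-(\dot a_1a_1^{-1})_--(\dot b_1b_1^{-1})_+$ is defined over $E$, as is
$\bar u=a_1qa_1^{-1}$.
\end{proof}

\subsection{Symmetry analysis}

The next lemma is a form of Singer's criterion \cite{Singer}. The \emph{simple
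factors} of an algebraic group are the simple ideals of its Lie algebra modulo
the radical.

\begin{lemma}\label{singer}
Let $d\ge1$. A Picard--Vessiot extension $L/K$ lies in a tower of order $d$ over
$K$ if and only if $\mu(\fs)\le d$ for every simple factor $\fs$ of its Galois
group.
\end{lemma}

\begin{proof}
Let $K=K_0\subset\dots\subset K_r\supset L$ be such a tower. We may take each
step to be Picard--Vessiot, with a group which is finite, additive or contained
in $GL_d$. The groups $\operatorname{Gal}(LK_i/K_i)$ form a subnormal series
ending in the trivial group. Its successive quotients are quotients of the
groups $\operatorname{Gal}(K_{i+1}/K_i)$. So every $\fs$ is a quotient of a
subalgebra of $\mathfrak{gl}_d$, and embeds in $\mathfrak{gl}_d$ by Levi's
theorem.

Conversely, take a subnormal series whose quotients are finite, $\C$, $\C^*$ or
simple of adjoint type. The first three kinds give steps of order $1$. After a
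finite extension of its base, a step of the last kind is generated by a point
$y$ of the simple group, with $y^{-1}\dot y$ a point of $\fs$ over that base. In
a module of dimension $\mu(\fs)$ this is a linear system of order $\mu(\fs)$,
and its solutions determine $y$.
\end{proof}

\begin{lemma}\label{gal}
Let $E$ be a tower of order $1$ over $\cS$, and let the components of a solution
$u$ lie in a Picard--Vessiot extension of $E$. Suppose that its Galois group
acts by $\sigma(u)=c_\sigma u$, where $\sigma\mapsto c_\sigma$ is an algebraic
antihomomorphism onto a group $\Gamma\subset\operatorname{Aut}(M,*)$. Then the
stabiliser $\Gamma_0$ of $u$ is normal in $\Gamma$. If $\Gamma/\Gamma_0$ has no
simple factor, then $\kappa(u)\le1$. Otherwise $\kappa(u)$ is the largest value
of $\mu$ on its simple factors.
\end{lemma}

\begin{proof}
The differential field $E(u)$ is stable under the Galois group. Hence $\Gamma_0$
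is normal and $E(u)/E$ is Picard--Vessiot with group $\Gamma/\Gamma_0$. For
$d\ge1$, the components of $u$ lie in a tower of order $d$ over $\cS$ if and only
if they lie in one over $E$. Now apply Lemma~\ref{singer}.
\end{proof}

\begin{proposition}\label{sym}
If $\kappa(u)\ge2$, there is a simple Lie algebra $\fs$ of derivations of
$(M,*)$ with $\mu(\fs)=\kappa(u)$ and the following properties.
\begin{description}
\item[\rm(i)] No nonzero element of $\fs$ annihilates a value $u(t_1)$.
\item[\rm(ii)] The linear span of the values $u(t)$ is an $\fs$-submodule of $M$.
\item[\rm(iii)] $M$ contains a nonzero $\fs$-invariant vector.
\end{description}
\end{proposition}

\begin{proof}
In Lemma~\ref{red} the extension $E(\eta)/E$ is Picard--Vessiot, and its
automorphisms multiply $\eta$ on the left by constant elements of $\hat H$. So
Lemma~\ref{gal} applies, with $\Gamma$ contained in the image of $\hat H$. Take a
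simple factor of $\Gamma/\Gamma_0$ on which $\mu$ equals $\kappa(u)$, and lift it
to a subalgebra $\fs$ of $\operatorname{Lie}\Gamma$ by Levi's theorem. Then
$\fs\cap\operatorname{Lie}\Gamma_0=0$.

An automorphism of $(M,*)$ sends solutions to solutions. If it fixes $u(t_1)$,
it therefore fixes $u$. This gives (i). A linear relation with constant
coefficients among the components of $u$ also holds for $\sigma(u)=c_\sigma u$.
This gives (ii).

Finally $\fs=[\fs,\fs]$ lies in the image of $[\hat\fh,\hat\fh]\subset\fh$, so
the form $\ell$ of Theorem~\ref{tau} is $\fs$-invariant. If $\ell$ were zero,
then $\tau=1$ and $u$ would be entire. So $\ell\ne0$, and complete reducibility
gives (iii).
\end{proof}

\section{The number of equations}

Let $u$ and $\fs$ be as in Proposition~\ref{sym}. Write $M=M_0\oplus M_1$, where
$M_0$ is the space of invariants and $M_1$ has no trivial summand. Let $x$ be the
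$M_0$-component of $u$. Properties (i) and (iii) give
\begin{equation}\label{basic}
n-1\ge\dim M_1\ge\dim\fs,\qquad M_1\text{ is not the adjoint module},
\end{equation}
the last statement because every element of $\fs$ commutes with itself.

The map $u\mapsto u*u$ is equivariant under the simply connected group of $\fs$.
Suppose that $M_1$ is a sum of $k$ copies of an irreducible module on which a
central element of this group acts as $-1$. By parity and Schur's lemma the
corresponding components $v_1,\dots,v_k$ of $u$ then satisfy
\begin{equation}\label{odd}
\dot v_i=\sum_jA_{ij}(x)\,v_j ,
\end{equation}
where the $A_{ij}$ are linear forms. In particular they stay in the span of
$v_1(t_1),\dots,v_k(t_1)$.

\subsection{Small systems}

\begin{proposition}\label{small}
We have $n\ge6$. If $n\le9$, then $\fs=\mathfrak{sl}_2$.
\end{proposition}

\begin{proof}
If $n\le9$, then \eqref{basic} leaves $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.
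The only $8$-dimensional $\mathfrak{sl}_3$-module without a trivial summand is
the adjoint one, so $\fs=\mathfrak{sl}_2$.

Suppose that $n\le5$. By \eqref{basic}, $\dim M_0=1$ and $M_1$ is $S^3\C^2$ or
$\C^2\oplus\C^2$. In the first case \eqref{odd} confines the $M_1$-component to a
line. By (ii) this component vanishes, contrary to (i).

In the second case write the $M_1$-component as a $2\times2$ matrix $U$, with
$\mathfrak{sl}_2$ acting on the left. Then \eqref{odd} reads $\dot U=xUA$ for a
constant matrix $A$. So $U(t)$ stays in $U(t_1)\C[A]$, which has dimension at
most $2$. But $U(t_1)$ is invertible by (i), and so generates the
$4$-dimensional module $M_1$. This contradicts (ii).
\end{proof}

\subsection{Classical symmetry}

\begin{proposition}\label{classical}
If $\fs$ is classical and $\mu(\fs)=m\ge17$, then $n\ge m(m+3)/2$.
\end{proposition}

\begin{proof}
For $\mathfrak{sl}_m$, \eqref{basic} gives $n\ge m^2$. Let $\fs$ be
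$\mathfrak{so}_m$ or $\mathfrak{sp}_m$, with natural module $V$, and suppose that
$n<m(m+3)/2$. Then
\begin{equation}\label{bound}
\dim M_1\le m(m+3)/2-2 .
\end{equation}
By Weyl's dimension formula the only nontrivial irreducible modules this small
are $V$ and two modules of two-index tensors. (The dimension increases with each
coordinate of the highest weight, so it suffices to exclude $3\omega_1$,
$\omega_1+\omega_2$, $2\omega_2$ and the $\omega_i$ with $i\ge3$. The spin
modules, of dimension $2^{\lfloor(m-1)/2\rfloor}$, are the reason for taking
$m\ge17$.) The two tensor modules are $\Lambda^2V$ and $S^2_0V$ for
$\mathfrak{so}_m$, and $S^2V$ and $\Lambda^2_0V$ for $\mathfrak{sp}_m$. The
subscript $0$ means traceless.

Two tensor summands would violate \eqref{bound}. So $M_1=V^k\oplus T$, where $T$
is zero or a tensor module. Let $X$ be the $T$-component of $u$.

If $X=0$, we note that $k\le m-2$ by \eqref{bound}. The orthogonal complement
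$W$ of $k$ vectors then has dimension at least $2$. The nonzero subspace
$\Lambda^2W$ or $S^2W$ of $\fs$ annihilates these vectors, contrary to (i). So
$X\ne0$, and four cases remain.

\emph{Case $\mathfrak{sp}_m$, $T=S^2V$.} By \eqref{bound}, $k=0$. Then $M_1$ is
the adjoint module, contrary to \eqref{basic}.

\emph{Case $\mathfrak{sp}_m$, $T=\Lambda^2_0V$.} Here $k\le1$, so
$\dim M_1\le m(m+1)/2-1<\dim\fs$, contrary to \eqref{basic}.

\emph{Case $\mathfrak{so}_m$, $T=\Lambda^2V$.} Here $k\le1$. By the first
fundamental theorem of invariant theory there is no nonzero equivariant
quadratic map $V\oplus\Lambda^2V\to\Lambda^2V$. So $\dot X=\lambda(x)X$ for a
linear form $\lambda$, and $X$ stays on a line. By (ii), $X=0$.

\emph{Case $\mathfrak{so}_m$, $T=S^2_0V$.} Here $k=0$, and the same theorem gives
\[
\dot X=\lambda(x)X+\alpha\bigl(X^2-m^{-1}(\operatorname{tr}X^2)\,1\bigr)
\]
with $\alpha$ constant. So $X$ stays in the space of polynomials in $X(t_1)$,
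which has dimension at most $m$. By (ii), $X=0$ again.
\end{proof}

\subsection{Exceptional symmetry}

\begin{proposition}\label{exc}
If $\fs$ has type $E_7$, then $n\ge190$. If it has type $E_8$, then $n\ge497$.
\end{proposition}

\begin{proof}
The smallest nontrivial irreducible modules of $E_7$ have dimensions $56$, $133$
and $912$. If $n\le189$, then $\dim M_1\le188$. By \eqref{basic}, $M_1$ is a sum
of at most three copies of the first, on which the centre acts as $-1$. By
\eqref{odd} the $v_i(t)$ span a space of dimension at most $3$. By (ii) they
vanish, contrary to (i).

For $E_8$ the smallest dimensions are $248$ and $3875$. If $n\le496$, then $M_1$
is the adjoint module, contrary to \eqref{basic}.
\end{proof}

\section{The matrix system}

\subsection{The factorisation}

We first show that \eqref{matrix} is a Golubchik--Sokolov system, following the
construction for $SS$-algebras in \cite[\S4]{GS00}. Let $\mathfrak a$ be the Lie
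algebra of $(m+1)\times(m+1)$ matrices with zero first row. It acts by
$y\cdot S=yS+Sy^T$ on the space $M$ of symmetric matrices with zero top left
entry, and $\dim M=m(m+3)/2$. Write
\[
S=\begin{pmatrix}0&v^T\\v&X\end{pmatrix},\qquad
y_S=\begin{pmatrix}0&0\\v&X/2\end{pmatrix}.
\]
With $M$ abelian, take $\fg=\mathfrak a\ltimes M$, $V_+=\mathfrak a$ and
$V_-=\{(y_S,S):S\in M\}$.

The map $y\mapsto y\cdot1=y+y^T$ is a cocycle, so its graph is a subalgebra. This
graph is $V_-\oplus\mathfrak{so}_m$, where $\mathfrak{so}_m$ is placed in the
lower right block. Hence $\fh\subset\mathfrak{so}_m$. As $\mathfrak{so}_m$
preserves $V_\pm$, condition \eqref{cond} holds. Since $S_+=-y_S$, equation
\eqref{top} is $\dot S=-y_S\cdot S$, which is \eqref{matrix}. The group $O(m)$
acts by automorphisms of $(M,*)$.

\subsection{General solution}

Put $Q=1+tX_0-t^2v_0v_0^T$, and define $F$ by
\begin{equation}\label{F}
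\dot F=-\tfrac12Q^{-1}\dot Q\,F,\qquad F(0)=1 .
\end{equation}
Then $F^TQF=1$. The solution of \eqref{matrix} with initial value $(X_0,v_0)$ is
\[
X=F^T\dot QF,\qquad v=F^Tv_0 ,
\]
as one checks from $\dot F=-\tfrac12FX$ and $\ddot Q=-2v_0v_0^T$. A Galois
automorphism of $\cS(F)/\cS$ sends $F$ to $Fc$ with $c\in O(m)$, and so sends
$(X,v)$ to $(c^TXc,c^Tv)$. Thus Lemma~\ref{gal} applies. Analytic continuation
along a loop preserves all relations over $\cS$, so the Galois group contains
the monodromy of \eqref{F}.

\subsection{Painlev\'e analysis}

\begin{lemma}\label{dense}
Let $g_j(\ep)=1+\ep Z_j+O(\ep^2)$ be finitely many holomorphic curves in a linear
algebraic group, and let the $Z_j$ generate its Lie algebra. For all small $\ep$
outside a countable set, the Zariski closure of the group generated by the
$g_j(\ep)$ contains the identity component.
\end{lemma}

\begin{proof}
For small $\ep\ne0$ the matrices $Y_j=\log g_j(\ep)$ generate the Lie algebra.
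Let $y_1,\dots,y_r$ be the eigenvalues of one of them, and fix integers
$k_1,\dots,k_r$ and $k\ne0$. The product of $\sum_ik_iy_{\pi(i)}-2\pi\sqrt{-1}\,k$
over all permutations $\pi$ is holomorphic in $\ep$ and nonzero at $\ep=0$.
Exclude the zeros of all these functions. Then every multiplicative relation
among the eigenvalues of $e^{Y_j}$ also holds for $e^{sY_j}$, $s\in\C$. By the
Jordan decomposition, the Zariski closure of the powers of $e^{Y_j}$ contains
every $e^{sY_j}$. The Lie algebra of the closure therefore contains the $Y_j$.
\end{proof}

\begin{proposition}\label{orth}
For $m\ge7$ the system \eqref{matrix} has a solution with $\kappa=m$.
\end{proposition}

\begin{proof}
Take $X_0=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$, with distinct nonzero
entries, and $v_0=\sqrt\ep\,(1,\dots,1)^T$. Put $d_k=1+\lambda_kt$ and
$D=\operatorname{diag}(d_k)$. Substitution of $F=D^{-1/2}(1+\ep Z+O(\ep^2))$ in
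\eqref{F} gives
\begin{equation}\label{Z}
\dot Z_{kl}=\frac{2t-t^2\lambda_l/d_l}{2\sqrt{d_kd_l}}
=\frac{d}{dt}\,\frac{t^2}{2\sqrt{d_kd_l}}
+\frac{(\lambda_k-\lambda_l)\,t^2}{4\,(d_kd_l)^{3/2}} .
\end{equation}
For $i<j$ take a simple loop through $0$ which encloses the zeros of $d_i$ and
$d_j$ and no zero of any other $d_k$. Traverse it twice. Then $D^{-1/2}$ returns
to its initial value, so the monodromy is $1+\ep\oint\dot Z\,dt+O(\ep^2)$.

The exact term in \eqref{Z} contributes nothing, and the last term vanishes for
$k=l$. If neither $k$ nor $l$ is in $\{i,j\}$, the last term is holomorphic
inside the loop. If exactly one of them is, it changes sign after one circuit,
and the two circuits cancel. If $\{k,l\}=\{i,j\}$, it is single-valued outside
the loop and has a nonzero residue at infinity.

So $\oint\dot Z\,dt$ is a nonzero multiple of $E_{ij}-E_{ji}$, where the $E_{ij}$
are the matrix units. These matrices span $\mathfrak{so}_m$. By
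Lemma~\ref{dense} the Galois group contains $SO(m)$ for suitable $\ep\ne0$. Since
$SO(m)$ does not fix $v$, Lemma~\ref{gal} gives
$\kappa=\mu(\mathfrak{so}_m)=m$.
\end{proof}

\section{The six-dimensional system and its relatives}

Let $\fs$ be a simple Lie algebra with Killing form $(\,,)$. We consider two cases.
\begin{description}
\item[\rm(A)] $W$ is a nontrivial $\fs$-module with an invariant symplectic form
$\omega$, and $U=0$.
\item[\rm(B)] $W=0$, and $U$ is the adjoint module.
\end{description}
Define an equivariant quadratic map $N:W\to\fs$ by $(N(v),y)=\omega(yv,v)$. It is
nonzero in case (A). For a constant $\ep$, and variables $v\in W$, $X\in\fs$,
$Y\in U$ and $x\in\C$, consider
\begin{equation}\label{tw}
\begin{aligned}
\dot v&=-\tfrac14xv+\ep(X+Y)v, &\qquad
\dot X&=-\tfrac12xX+N(v)+\ep[Y,X],\\
\dot Y&=-xY+\ep[X,Y], & \dot x&=-x^2+(X,X).
\end{aligned}
\end{equation}
The smallest instance is (A) with $\fs=\mathfrak{sl}_2$ and $W=\C^2$. It has six
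equations.

\subsection{The factorisation}

Put $M'=W\oplus\fs\oplus U$ and $M=M'\oplus\C e$, with $u=v+X+Y+xe$. Give the
four summands the weights $1,2,4,4$, and let $D$ act on each as one quarter of
its weight. Define a graded product on $M$ as follows. On $W$ it is the
symmetric bilinear map with $v\circ v=N(v)$. On $\fs$ it is
$X\circ X'=(X,X')e$. All other products are zero. Write $L_yw=y\circ w$. Then
\eqref{tw} reads
\begin{equation}\label{tw2}
\dot u=\bigl(L_u-xD+\ep(X+Y)\bigr)u ,
\end{equation}
where $X+Y$ acts through the $\fs$-module structure of $M$.

Let $\mathfrak n$ be the free Lie algebra on $M$ modulo all elements of weight
greater than $4$. Then $e$ is central and $\mathfrak n=\mathfrak f\oplus\C e$,
where $\mathfrak f$ is the free Lie algebra on $M'$, truncated in the same way.
Let $\mathfrak p\subset\mathfrak{gl}(M)$ be generated by $D$ and the $L_y$. It
acts on $\mathfrak n$ by derivations which preserve the length of Lie monomials.

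The algebra $\mathfrak p\ltimes\mathfrak n$ has no elements of weight greater
than $4$. So $y\mapsto y-L_y$, for $y\in M'$, extends to a weight-preserving
homomorphism $\iota:\mathfrak f\to\mathfrak p\ltimes\mathfrak n$. By induction on
the length of a monomial $w$, the element $\iota(w)-w$ is a combination of
shorter monomials modulo $\mathfrak p\oplus\C e$. Therefore
\[
\mathfrak p\ltimes\mathfrak n=\mathfrak p\oplus\mathfrak q,\qquad
\mathfrak q=\iota(\mathfrak f)\oplus\C(e+D).
\]
The space $\mathfrak q$ is a subalgebra, because $\iota(\mathfrak f)$ is graded
and commutes with $e$. The $\mathfrak p$-component of $u\in M$ is $L_u-xD$.

It remains to add the last term of \eqref{tw2}, a step suggested by
\cite[Example 9]{GS00}. A copy $\tilde\fs$ of $\fs$ acts by derivations on
$\mathfrak p\ltimes\mathfrak n$ and preserves $\mathfrak p$ and $\mathfrak q$.
The projection $M\to\mathfrak q$ is injective and equivariant. By complete
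reducibility there is an equivariant linear map
$\varphi:\mathfrak q\to\tilde\fs$ which takes the value $\ep(X+Y)$ on the
projection of $u$. Put
\[
\fg=\tilde\fs\ltimes(\mathfrak p\ltimes\mathfrak n),\qquad
V_+=\tilde\fs\oplus\mathfrak p,\qquad
V_-=\{z-\varphi(z):z\in\mathfrak q\}.
\]
Both $V_+$ and $\tilde\fs\oplus V_-=\tilde\fs\oplus\mathfrak q$ are subalgebras,
so $\fh\subset\tilde\fs$. As $\tilde\fs$ preserves $V_\pm$, condition
\eqref{cond} holds. Finally $[V_+,M]\subset M$ and $u_+=L_u-xD+\ep(X+Y)$. Thus
\eqref{tw} is a Golubchik--Sokolov system, and $\fs$ acts by derivations of its
product.

\subsection{General solution}

For initial values $v_0,X_0,Y_0,x_0$ put $N_0=N(v_0)$. Define a polynomial
$\psi$, and a function $\eta$ with values in the simply connected group of $\fs$,
by
\begin{gather}
\ddot\psi=(X_0+tN_0,\,X_0+tN_0),\qquad\psi(0)=1,\quad\dot\psi(0)=x_0,\notag\\
\dot\eta=\ep\,\eta\left(\frac{X_0+tN_0}{\sqrt\psi}+\frac{Y_0}{\psi}\right),
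\qquad\eta(0)=1 .\label{eta}
\end{gather}
Direct substitution, with $\dot\eta\eta^{-1}=\ep(X+Y)$, shows that the solution
of \eqref{tw} is
\[
v=\psi^{-1/4}\eta v_0,\quad X=\psi^{-1/2}\Ad(\eta)(X_0+tN_0),\quad
Y=\psi^{-1}\Ad(\eta)Y_0,\quad x=\dot\psi/\psi .
\]
So Lemma~\ref{gal} applies to the extension $E(\eta)$ of $E=\cS(\psi^{1/4})$. The
polynomial $\psi$ does not depend on $\ep$. Its roots are simple for all but
finitely many $x_0$, since at a multiple root $-x_0$ is a critical value of the
rational function $(\psi-x_0t)/t$, which does not depend on $x_0$.

\subsection{Painlev\'e analysis}

\begin{proposition}\label{twist}
In both cases there is an $\ep$ for which \eqref{tw} has a solution with
$\kappa=\mu(\fs)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a loop in $\{\psi\ne0\}$ along which $\sqrt\psi$ returns to its
initial value. Along $\gamma^2$ so does $\psi^{1/4}$. The monodromy of $\eta$
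along $\gamma^2$ therefore lies in the Galois group over $E$, and by \eqref{eta}
it is
\[
1+2\ep Z_\gamma+O(\ep^2),\qquad
Z_\gamma=X_0\oint_\gamma\frac{dt}{\sqrt\psi}
+N_0\oint_\gamma\frac{t\,dt}{\sqrt\psi}+Y_0\oint_\gamma\frac{dt}{\psi}.
\]
We use Ionescu's theorem \cite{Ionescu}: every nonzero element of a complex
simple Lie algebra belongs to a pair of generators. Generation is a Zariski open
condition. In both cases we choose $x_0$ so that $\psi$ has simple roots.

In case (A) choose $v_0$ with $N_0\ne0$. Then choose $X_0$ so that $X_0$ and
$N_0$ generate $\fs$ and $(X_0,N_0)\ne0$. The polynomial $\psi$ has degree $3$ or
$4$. The forms $dt/w$ and $t\,dt/w$ are linearly independent in the first
cohomology of the affine curve $w^2=\psi$, of which the $t^jdt/w$ with
$0\le j\le\deg\psi-2$ are a basis. So the $Z_\gamma$ span $\C X_0+\C N_0$.

In case (B) choose generators $X_0,Y_0$ with $(X_0,X_0)\ne0$. Now $\psi$ is
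quadratic. For a loop round both roots $Z_\gamma$ is a nonzero multiple of $X_0$.
For a double loop round one root it is a nonzero multiple of $Y_0$.

In both cases two of the $Z_\gamma$ generate $\fs$. By Lemma~\ref{dense} the
Galois group is the whole simply connected group for suitable $\ep$. It does not
fix $u$, so Lemma~\ref{gal} gives $\kappa(u)=\mu(\fs)$.
\end{proof}

\section{The growth of the branching order}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding a central direct summand $\C$ to $\fg$, $V_-$ and $M$ adds the equation
$\dot z=0$. So $B$ is nondecreasing. The solutions of $\dot u=cu^2$ are rational,
so $B(1)=0$. For $m=1$ the system \eqref{matrix} has the branched solution
$X=\dot Q/Q$, $v=v_0/\sqrt Q$, so $B(2)\ge1$.

Propositions~\ref{orth} and \ref{twist} provide solutions of the following orders.
\[
\begin{array}{l|l|c}
\text{system}&\text{number of equations}&\kappa\\ \hline
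\text{(A), } \mathfrak{sl}_2,\ W=\C^2&3+2+1=6&2\\
\text{(A), } E_6,\ W=\C^{27}\oplus(\C^{27})^*&78+54+1=133&27\\
\text{(A), } E_7,\ W=\C^{56}&133+56+1=190&56\\
\text{(B), } E_8&248+248+1=497&248\\
\eqref{matrix},\ m\ge7&m(m+3)/2&m
\end{array}
\]
The largest $m$ with $m(m+3)/2\le n$ is $\lfloor\frac12(\sqrt{8n+9}-3)\rfloor$.
So all the stated values are lower bounds.

For the upper bounds let $\kappa(u)\ge2$, and take $\fs$ from
Proposition~\ref{sym}. Proposition~\ref{small} gives $B(5)\le1$ and $B(9)\le2$.
If $\fs$ is classical, Proposition~\ref{classical} shows that $\kappa(u)\le16$ or
$\kappa(u)\le\frac12(\sqrt{8n+9}-3)$. In particular $\kappa(u)\le18$ for
$n\le189$, and $\kappa(u)\le30$ for $n\le496$. If $\fs$ is exceptional, then
$\kappa(u)\le248$. By Proposition~\ref{exc} this improves to $56$ for $n\le496$,
and to $27$ for $n\le189$.
\end{proof}

\section{Discussion}

Theorem~\ref{main} confirms the deterioration proposed in \cite{LCF} and gives
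its rate, $B(n)\sim\sqrt{2n}$. It also shows that the five examples of that paper
could not display more than its first step. They have at most four equations, so
their branching order is at most $1$ for all values of their parameters.

The second step occurs with six equations. In the six-dimensional system of
Section 5 we may take $\psi$ cubic. Equation \eqref{eta} then becomes Lam\'e's
equation in the variable $\int dt/\sqrt\psi$. In \cite{LCF} the branching of
\eqref{two} is removed by a change of the dependent variables. No such remedy is
available here, because a solution with $\kappa\ge2$ is not an algebraic or
elementary function of single-valued functions.

Theorem~\ref{tau} limits the deterioration in another direction. However many
equations there are, the singularities on all sheets lie over the zeros of one
exponential polynomial. Natural boundaries and lattices of poles are thus
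excluded. The elliptic solutions in \cite[\S3]{LCF} are no exception. They belong
to the Euler top, which is not equivalent to the system $\dot P=RQ$, $\dot Q=PQ$,
$\dot R=\alpha RP$ of \cite{GS00}.

We have not determined $B(n)$ for $10\le n\le132$. There the argument gives
$2\le B(n)\le27$, and Propositions~\ref{orth} and \ref{twist} raise the lower
bound as $n$ grows. To close the gap one would have to decide which of several
small modules, of $\mathfrak{sl}_3$, $G_2$ and $F_4$ among others, carry
Golubchik--Sokolov systems with dense monodromy.

\end{document}
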